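\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\lmod}{\mbox{-}\mathsf{mod}}
\newcommand*{\id}{\mathbf 1}
\newcommand*{\h}{\mathbf h}
\newcommand*{\B}{\mathscr B}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\imp}{$\Rightarrow$}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Im}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Approximate splittings of Banach modules]{Approximate splittings of
Banach modules and a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A.~Yu.~Pirkovskii's approximate characterizations
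of projective and injective Banach modules. One geometric series turns
a linear splitting of the canonical morphism into a module splitting, provided
that its defect is less than~$1$. This constant is best possible.
The same series shows that uniform approximate amenability implies amenability.
\end{abstract}
\maketitle

F.~Ghahramani and R.~J.~Loy \cite{GL} showed that uniform approximate
contractibility of a Banach algebra implies contractibility. The analogous
result for amenability was obtained by A.~Yu.~Pirkovskii \cite{P} and by
Ghahramani, Loy and Y.~Zhang \cite{GLZ}; see also the survey \cite{Z}.
The main theorems of \cite{P} concern arbitrary Banach modules, and give six
approximate conditions equivalent to projectivity and six equivalent to injectivity.
The proof there, the only one we know for modules, passes from
approximate liftings to cocycles by means of twisted direct sums. It then
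uses the long exact $\Ext$-sequence and an open mapping lemma for
cohomology to produce an invertible endomorphism.

In this note we prove both theorems in full without these three tools.
Let $\rho$ be a bounded linear right inverse of the canonical morphism
$A_+\Ptens P\to P$. Its failure to be a morphism is recorded by the operator
$$
N(a\otimes x)=a\cdot\rho(x)-\rho(a\cdot x)
$$
on $A_+\Ptens P$. If $\|N\|<1$, then
$$
\rho+N\rho+N^2\rho+\cdots
$$
is again a right inverse, and it is a morphism. Each of the approximate conditions
readily supplies such a $\rho$. The idea of inverting an operator close to
the identity is already present in \cite{P} and \cite{GLZ}
(see Remark~\ref{rem:credit}). Our contribution is to obtain the
splitting directly from the defect, by an explicit formula.

\section{Preliminaries}

We fix the notation and list the textbook facts that will be used;
they can be found in \cite{X1,X2}.

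Throughout, $A$ is a Banach algebra and $A_+$ is its unitization, with norm
$\|\lambda+a\|=|\lambda|+\|a\|$. We write $A\lmod$ for the category of left
Banach $A$-modules, ${_A}\h(X,Y)$ for the space of morphisms, and
$\B(X,Y)$ for the space of all bounded operators.
Passing to equivalent norms, we assume that
$\|a\cdot x\|\le\|a\|\|x\|$ in every module. All limits are taken in norm.

A morphism is an {\em admissible epimorphism} if it has a bounded linear right
inverse, and an {\em admissible monomorphism} if it has a bounded linear left inverse.
A module is {\em projective} if morphisms from it lift through admissible
epimorphisms, and {\em injective} if morphisms into it extend along admissible
monomorphisms. Both properties pass to retracts.
For every $X\in A\lmod$, the module $A_+\Ptens X$ with the action
$a\cdot(b\otimes x)=ab\otimes x$ is projective, and the module $\B(A_+,X)$ with the action
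$(a\cdot f)(b)=f(ba)$ is injective. The canonical morphisms
\begin{align*}
\pi_X&\colon A_+\Ptens X\to X, & \pi_X(b\otimes x)&=b\cdot x,\\
\mu_X&\colon X\to\B(A_+,X), & \mu_X(x)(b)&=b\cdot x,
\end{align*}
are admissible, since the contractions $j(x)=1\otimes x$ and $e(f)=f(1)$ satisfy
$\pi_Xj=\id$ and $e\mu_X=\id$.

The {\em defect} of $T\in\B(X,Y)$ is the bilinear map
$$
\delta T\colon A\times X\to Y,\qquad (\delta T)(a,x)=a\cdot T(x)-T(a\cdot x).
$$
If $\psi$ and $\tau$ are morphisms, then
\begin{equation}
\label{est}
\|\delta T\|\le 2\|T\|,\qquad
\|\delta(\psi T\tau)\|\le\|\psi\|\,\|\delta T\|\,\|\tau\|.
\end{equation}
As in \cite{P}, a net $\{T_\nu\}$ in $\B(X,Y)$ is called a
{\em uniform approximate morphism} if $\|\delta T_\nu\|\to0$.
Such a net need not be bounded.

Every defect lies in the space $Z^1(A\times X,Y)$ of {\em cocycles}, that is, of
bounded bilinear maps $g\colon A\times X\to Y$ with
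$g(ab,x)=a\cdot g(b,x)+g(a,b\cdot x)$. The space $\Ext^1_A(X,Y)$ is
$Z^1(A\times X,Y)/\Ran\delta$ with the quotient topology \cite[7.3.19]{X2}.
Thus its topology is trivial (indiscrete) exactly when the defects are dense in
the cocycles. It is zero if $X$ is projective or $Y$ is injective.

\section{Projective and injective Banach modules}

\begin{lemma}
\label{lemma:series}
Let $E,X\in A\lmod$, and let $R\colon E\to E$ be a morphism.

{\upshape (i)} Let $\pi\colon E\to X$ be a morphism with $\pi R=\pi$, and let
$\rho\in\B(X,E)$ be a right inverse of $\pi$. If $N=R-\rho\pi$ has norm less than $1$,
then $s=(\id-N)^{-1}\rho$ is a morphism and $\pi s=\id$.

{\upshape (ii)} Let $\mu\colon X\to E$ be a morphism with $R\mu=\mu$, and let
$r\in\B(E,X)$ be a left inverse of $\mu$. If $N=R-\mu r$ has norm less than $1$,
then $t=r(\id-N)^{-1}$ is a morphism and $t\mu=\id$.
\end{lemma}
\begin{proof}
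(i) Since $\pi R^n=\pi$, we have $R^{n+1}=(N+\rho\pi)R^n=NR^n+\rho\pi$. Hence
$$
R^n=N^n+(\id+N+\cdots+N^{n-1})\rho\pi\longrightarrow s\pi .
$$
So $s\pi$ is a morphism and $\pi s\pi=\pi$. As $\pi$ is a surjective morphism,
$s$ is a morphism and $\pi s=\id$.

(ii) Now $R^{n+1}=R^nN+\mu r$, whence $R^n\to\mu t$. So $\mu t$ is a morphism and
$\mu t\mu=\mu$. As $\mu$ is a one-to-one morphism, $t$ is a morphism and $t\mu=\id$.
\end{proof}

Conditions (i)--(vii) in the next two theorems are those of
\cite[Theorems 2.6 and 2.7]{P}. We add condition (viii), through which the proofs pass.

\begin{theorem}
\label{thm:proj}
For $P\in A\lmod$, each of the following conditions implies all the others.
In {\upshape (iii)--(v)}, $\sigma\colon X\to Y$ runs over all admissible
epimorphisms and $\varphi\colon P\to Y$ over all morphisms.
\begin{itemize}
\item[{\upshape (i)}] The module $P$ is projective.
\item[{\upshape (ii)}] All the spaces $\Ext^1_A(P,X)$, $X\in A\lmod$, have the trivial topology.
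\item[{\upshape (iii)}] $\sigma\varphi_\nu\to\varphi$ for some net $\{\varphi_\nu\}$ in ${_A}\h(P,X)$.
\item[{\upshape (iv)}] $\sigma\psi_\nu=\varphi$ for all $\nu$, for some uniform approximate
morphism $\{\psi_\nu\}$ from $P$ to $X$.
\item[{\upshape (v)}] $\sigma\psi_\nu\to\varphi$ for some uniform approximate
morphism $\{\psi_\nu\}$ from $P$ to $X$.
\item[{\upshape (vi)}] $\pi\rho_\nu\to\id$ for some admissible epimorphism
$\pi\colon F\to P$ with $F$ projective and some uniform approximate morphism
$\{\rho_\nu\}$ from $P$ to $F$.
\item[{\upshape (vii)}] $\delta(\B(P,X))$ is dense in $Z^1(A\times P,X)$ for every $X\in A\lmod$.
\item[{\upshape (viii)}] $\pi_P$ has a bounded linear right inverse $\rho$ with $\|\delta\rho\|<1$.
\end{itemize}
\end{theorem}
\begin{proof}
The implications (i)\imp(iii)\imp(v) and (i)\imp(iv)\imp(v) hold by definition, and
(i)\imp(ii)\imp(vii) by the description of $\Ext^1$ above.
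For (v)\imp(vi), take $\sigma=\pi_P$ and $\varphi=\id$.
Three implications remain. Put $E=A_+\Ptens P$.

(vi)\imp(viii). Lift $\pi$ to a morphism $\tau\colon F\to E$ with $\pi_P\tau=\pi$.
Then $\rho=\tau\rho_\nu+j(\id-\pi\rho_\nu)$ is a right inverse of $\pi_P$, and \eqref{est} gives
$$
\|\delta\rho\|\le\|\tau\|\,\|\delta\rho_\nu\|+2\|\id-\pi\rho_\nu\|<1
$$
for large $\nu$.

(vii)\imp(viii). Since $\pi_Pj=\id$, the cocycle $\delta j$ takes values in the submodule
$K=\Ker\pi_P$. Choose $T\in\B(P,K)$ with $\|\delta j-\delta T\|<1$, and put $\rho=j-T$.

(viii)\imp(i). The formula $R(b\otimes x)=b\cdot\rho(x)$ defines a morphism $R\colon E\to E$
with $\pi_PR=\pi_P$. For $b=\lambda+a\in A_+$ we have
$$
(R-\rho\pi_P)(b\otimes x)=b\cdot\rho(x)-\rho(b\cdot x)=(\delta\rho)(a,x),
$$
so $\|R-\rho\pi_P\|\le\|\delta\rho\|<1$. By Lemma~\ref{lemma:series}\,(i), $P$ is a retract of
the projective module $E$.
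\end{proof}

\begin{theorem}
\label{thm:inj}
For $I\in A\lmod$, each of the following conditions implies all the others.
In {\upshape (iii)--(v)}, $\varkappa\colon Y\to X$ runs over all admissible
monomorphisms and $\varphi\colon Y\to I$ over all morphisms.
\begin{itemize}
\item[{\upshape (i)}] The module $I$ is injective.
\item[{\upshape (ii)}] All the spaces $\Ext^1_A(X,I)$, $X\in A\lmod$, have the trivial topology.
\item[{\upshape (iii)}] $\varphi_\nu\varkappa\to\varphi$ for some net $\{\varphi_\nu\}$ in ${_A}\h(X,I)$.
\item[{\upshape (iv)}] $\psi_\nu\varkappa=\varphi$ for all $\nu$, for some uniform approximate
morphism $\{\psi_\nu\}$ from $X$ to $I$.
\item[{\upshape (v)}] $\psi_\nu\varkappa\to\varphi$ for some uniform approximate
morphism $\{\psi_\nu\}$ from $X$ to $I$.
\item[{\upshape (vi)}] $\rho_\nu\mu\to\id$ for some admissible monomorphism
$\mu\colon I\to J$ with $J$ injective and some uniform approximate morphism
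$\{\rho_\nu\}$ from $J$ to $I$.
\item[{\upshape (vii)}] $\delta(\B(X,I))$ is dense in $Z^1(A\times X,I)$ for every $X\in A\lmod$.
\item[{\upshape (viii)}] $\mu_I$ has a bounded linear left inverse $r$ with $\|\delta r\|<1$.
\end{itemize}
\end{theorem}
\begin{proof}
As before, only three implications need an argument. Put $E=\B(A_+,I)$.

(vi)\imp(viii). Extend $\mu$ to a morphism $\tau\colon E\to J$ with $\tau\mu_I=\mu$.
Then $r=\rho_\nu\tau+(\id-\rho_\nu\mu)e$ is a left inverse of $\mu_I$, and
$\|\delta r\|<1$ for large $\nu$ by \eqref{est}.

(vii)\imp(viii). Let $q\colon E\to Q=E/\mu_I(I)$ be the quotient morphism.
Since $e\mu_I=\id$, the cocycle $\delta e$ vanishes on $A\times\mu_I(I)$, and so induces
$g\in Z^1(A\times Q,I)$. Choose $T\in\B(Q,I)$ with $\|g-\delta T\|<1$, and put $r=e-Tq$.
Then $r\mu_I=\id$ and $(\delta r)(a,f)=(g-\delta T)(a,qf)$, so $\|\delta r\|<1$.

(viii)\imp(i). The formula $(Rf)(b)=r(b\cdot f)$ defines a morphism $R\colon E\to E$
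with $R\mu_I=\mu_I$. For $b=\lambda+a\in A_+$ we have
$$
\bigl((R-\mu_Ir)f\bigr)(b)=r(b\cdot f)-b\cdot r(f)=-(\delta r)(a,f),
$$
so $\|R-\mu_Ir\|\le\|\delta r\|<1$. By Lemma~\ref{lemma:series}\,(ii), $I$ is a retract of
the injective module $E$.
\end{proof}

\begin{remark}
In neither theorem can $<1$ be replaced by $\le1$. Let $A=\CC u$ with $u^2=0$ and $\|u\|=1$,
and let $X=\CC$ with the zero action. Then $\|\delta j\|=\|\delta e\|=1$.
Every morphism $X\to A_+\Ptens X=A_+$ takes values in $A=\Ker\pi_X$, so $X$ is not projective.
If $f\in\B(A_+,X)$ and $f(u)=1$, then $u\cdot f=\mu_X(1)$. Hence every morphism
$\B(A_+,X)\to X$ kills $\mu_X(1)$, and $X$ is not injective.
\end{remark}

\begin{remark}
\label{rem:credit}
On $\Ker\pi_P$, the operator $\id-N$ is a module endomorphism close to the identity.
Inverting an endomorphism of this kind is the last step of \cite[Lemma 2.2]{P},
where it is found by homological means. In \cite{GLZ}, the same role is played by a multiplication
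operator on the bidual of the kernel of the product map.
The additive correction used in (vi)\imp(viii) is borrowed from the proof of
(iii)\imp(iv) in \cite[Theorem 2.6]{P}.
\end{remark}

\section{Contractible and amenable algebras}

Lemma~\ref{lemma:series} holds for bimodules, with the same proof, and it yields the
results on algebras directly. Let $E=A_+\Ptens A_+$, and let $\pi\colon E\to A_+$
be the product map. For an element $M$ of a bimodule, put
$\ad_M(a)=a\cdot M-M\cdot a$ $(a\in A)$. It is classical that $A$ is contractible
if and only if some $M\in E$ satisfies $\pi(M)=1$ and $\ad_M=0$, and
that $A$ is amenable if and only if some $M\in E^{**}$ satisfies
$\pi^{**}(M)=1$ and $\ad_M=0$; see \cite{X1,J}.
The following quantitative form of these criteria is close to the argument of \cite{GLZ}.

\begin{prop}
\label{prop:diag}
In both criteria, $\ad_M=0$ may be replaced by $\|\ad_M\|<1$.
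\end{prop}
\begin{proof}
Let $M\in E$, $\pi(M)=1$ and $\|\ad_M\|<1$. Put
$\rho(a)=a\cdot M$ and $R(a\otimes b)=a\cdot M\cdot b$.
Then $R$ is a bimodule morphism, $\pi\rho=\id$, $\pi R=\pi$, and
$$
(R-\rho\pi)(a\otimes b)=a\cdot(M\cdot b-b\cdot M).
$$
Thus $\|R-\rho\pi\|<1$, and Lemma~\ref{lemma:series}\,(i) gives a bimodule morphism
$s$ with $\pi s=\id$. The element $s(1)$ satisfies the first criterion.

Now let $M\in E^{**}$, $\pi^{**}(M)=1$ and $\|\ad_M\|<1$. Define
$r\colon E^*\to A_+^*$ and $R\colon E^*\to E^*$ by
$$
(rf)(a)=\langle a\cdot M,f\rangle,\qquad
(Rf)(a\otimes b)=\langle a\cdot M\cdot b,f\rangle .
$$
Then $R$ is a bimodule morphism, $r\pi^*=\id$, $R\pi^*=\pi^*$, and
$$
\bigl((R-\pi^*r)f\bigr)(a\otimes b)=\langle a\cdot(M\cdot b-b\cdot M),f\rangle .
$$
Thus $\|R-\pi^*r\|<1$, and Lemma~\ref{lemma:series}\,(ii) gives a bimodule morphism
$t$ with $t\pi^*=\id$. The element $t^*(1)$ satisfies the second criterion.
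\end{proof}

Following \cite{GL}, we call $A$ {\em uniformly approximately contractible} if
every bounded derivation from $A$ to a Banach bimodule is a norm limit of inner
derivations, and {\em uniformly approximately amenable} if this holds for dual bimodules.

\begin{corollary}[\cite{GL,P,GLZ}]
Uniform approximate contractibility implies contractibility, and
uniform approximate amenability implies amenability.
\end{corollary}
\begin{proof}
The derivation $\ad_{1\otimes1}$ takes values in $K=\Ker\pi$, and $K^{**}$ is isometrically
a sub-bimodule of $\Ker\pi^{**}$. The hypothesis provides $v$, in $K$ in the first
case and in $K^{**}$ in the second, such that $\|\ad_{1\otimes1}-\ad_v\|<1$.
Apply Proposition~\ref{prop:diag} to $M=1\otimes1-v$.
\end{proof}

\end{document}
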